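\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\title[Deformation classes of generalized complex structures]{Rim surgeries and deformation classes of generalized complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\J{\mathcal{J}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\ol{\overline}
\def\w{\wedge}
\def\Int{\operatorname{Int}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\lk{\operatorname{lk}}
\def\dv{\operatorname{div}}

\begin{document}

\begin{abstract}
We show that the complex projective plane carries infinitely many deformation classes of generalized complex structures. They are represented by mutually homotopic structures whose type changing locus is a single smooth torus, and arbitrary degenerations of the locus are allowed during a deformation. The same holds for $S^2\times S^2$ and for the connected sums $(2n-1)\C P^2$. We also find infinitely many deformation classes in one homotopy class on every simply connected symplectic $4$-manifold containing a symplectic torus of self-intersection zero, for instance on the K3 surface.
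\end{abstract}

\maketitle

\section{Introduction}
The generalized complex structures of Hitchin and Gualtieri \cite{H,Gu} place complex structures and symplectic structures in a single deformation theory. In dimension four both classical theories are quite rigid. The projective plane has only one complex structure \cite{Y} and, up to scale, only one symplectic structure \cite{Ta}. A closed simply connected $4$-manifold has at most finitely many deformation classes of complex structures \cite{FM}. This paper settles the corresponding uniqueness and finiteness problems for generalized complex structures: both fail, already on $\C P^2$ and within one homotopy class.

A generalized complex $4$-manifold of even type is symplectic outside its type changing locus, and it is called stable if this locus is cut out transversely. Cavalcanti and Gualtieri \cite{CG1,CG2} constructed stable structures by logarithmic transformations. Goto and Hayano \cite{GH} and Torres and Yazinski \cite{TY} showed that the locus can have arbitrarily many components on a fixed manifold. Small deformations of stable structures are described in \cite{CG3,Go}, and the relation with symplectic manifolds is studied in \cite{CW}.

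The number of components separates deformation classes as long as one deforms through stable structures only. It is not an invariant of general deformations. For example, on the product of an elliptic curve and $\C P^1$ the two components of the zero set of the Poisson structure $(w^2-t)\,\partial_z\w\partial_w$ merge at $t=0$. A locus can also become singular, and it fills the whole manifold when the deformation passes through a complex structure. Chern classes are invariant under all deformations, but on $\C P^2$ they take only finitely many values. To our knowledge it was not known whether a homotopy class on a closed $4$-manifold can contain infinitely many deformation classes.

We introduce two integers which survive all degenerations. The first is the divisibility of a Maslov class in the first cohomology of the locus. It can be changed by the rim surgery of Fintushel and Stern \cite{FS1}, which we carry out in the generalized complex category. The second measures the homology classes of the separate components of the locus when their sum vanishes. It can be changed by inserting pairs of tori with opposite orientations. Neither operation changes the underlying smooth manifold.

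In Section~\ref{sec_gcs} we describe the locus by means of Bailey's local normal form \cite{B} and define the Maslov class. Section~\ref{sec_surgery} contains the two constructions (Theorems~\ref{thm_rim} and~\ref{thm_pair}). In Section~\ref{subsec_definite} we obtain infinitely many deformation classes with connected locus on $(2n-1)\C P^2$ and on $S^2\times S^2$ (Theorem~\ref{thm_definite}). In Section~\ref{subsec_tori} we treat symplectic manifolds containing a torus of self-intersection zero (Theorem~\ref{thm_tori}). Together these cover all simply connected complex surfaces which are not of general type, with the exception of eight diffeomorphism types (Corollary~\ref{cor_surfaces}).

\section{Generalized complex structures and their type changing loci}\label{sec_gcs}
Throughout the paper $X$ is a closed, connected, simply connected smooth $4$-manifold. Let $H$ be a closed real $3$-form on $X$. An \emph{$H$-twisted generalized complex structure $\J$ of even type} is given by a line bundle $K\subset\w^{\mathrm{even}}T^*X\otimes\C$ whose local generators $\rho=\rho_0+\rho_2+\rho_4$ satisfy the following conditions (see \cite{Gu}):
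\begin{enumerate}[(a)]
\item $2\rho_0\rho_4=\rho_2\w\rho_2$;
\item the real $4$-form $\rho_2\w\ol{\rho}_2-\rho_0\ol{\rho}_4-\ol{\rho}_0\rho_4$ vanishes nowhere;
\item $d\rho+H\w\rho=i_v\rho+\xi\w\rho$ for a complex vector field $v$ and a complex $1$-form $\xi$.
\end{enumerate}
We orient $X$ by the form in (b). Conditions (a) and (b) alone define a generalized almost complex structure, and two structures are \emph{homotopic} if they are joined by a path of these. Condition (c) is equivalent to the vanishing of a tensor, so it is enough to check it on a dense open set.

\begin{definition}
A \emph{deformation} is a path $(\J_t,H_t)$ of twisted generalized complex structures which is continuous in the $C^\infty$ topology. \emph{Deformation equivalence} is the equivalence relation generated by deformations and diffeomorphisms.
\end{definition}

The parity of the type is constant in a deformation, and all structures below are of even type. For a real $2$-form $b$ the bundles $e^{tb}K$ form a deformation, twisted by $H-t\,db$. Since $H^3(X;\R)=0$, every structure is deformed in this way to an untwisted one with the same $\rho_0$. We therefore allow twisted structures in all constructions.

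The map $\rho\mapsto\rho_0$ is a section $s$ of $K^*$. Its zero set $D=D(\J)$ is the \emph{type changing locus}, and $\J$ is \emph{stable} if $s$ is transverse to zero. On $X\setminus D$ we have $\rho/\rho_0=\exp(B+i\omega)$ with real $2$-forms $B$ and $\omega$. There (b) and (c) say exactly that $\omega$ is symplectic and $H=-dB$.

Let $U=U(\J)$ be the open set on which $\re\rho_2$ and $\im\rho_2$ span a $2$-plane $P\subset\w^2T^*X$ which is positive definite for the wedge product. By (a) and (b) it contains $D$. The oriented plane $P$ consists of the real parts of the $(2,0)$-forms of a unique almost complex structure $I$ on $U$, which depends continuously on $\J$. Along $D$ the form $\rho_2$ is of type $(2,0)$.

We use the following theorem of Bailey \cite{B}. Every point of $D$ has a neighborhood with smooth complex coordinates $(z_1,z_2)$ in which $K$ is generated by
\begin{equation}\label{eq_bailey}
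e^{b}\w(f+dz_1\w dz_2),
\end{equation}
where $b$ is a real $2$-form and $f$ is holomorphic. At the points of $D$ the complex structure of such a chart is $I$. By the identity theorem the interior of $D$ is closed. Hence either $D=X$, in which case $I$ is a complex structure and we call $\J$ \emph{complex}, or $f\not\equiv0$ in every chart.

\begin{lemma}\label{lem_curve}
If $\J$ is not complex, then $D$ is a finite union of irreducible closed $I$-holomorphic curves $C_j$. They have multiplicities $m_j\geq1$ such that $[D]=\sum m_j[C_j]$ is Poincar\'e dual to $c_1(K^*)$. Distinct curves intersect positively, and
\begin{equation}\label{eq_adjunction}
(m_j-1)\,C_j\cdot C_j+\sum_{k\neq j}m_k\,C_j\cdot C_k=[D]\cdot C_j-C_j\cdot C_j=2-2p_j,
\end{equation}
where $p_j$ is a non-negative integer which vanishes only if $C_j$ is an embedded sphere.
\end{lemma}

\begin{proof}
By \eqref{eq_bailey} and compactness, the complement of a finite set in $D$ is a smooth surface with $I$-invariant tangent planes. Near each remaining point $D$ is a plane curve in a chart. Normalizing at these points gives the curves $C_j$ and shows that they intersect positively. Let $m_j$ be the winding number of $s$ around $C_j$, which is the order of vanishing of $f$. Then $[D]$ is dual to $c_1(K^*)$. Along $D$ the map $\rho\mapsto\rho_2$ identifies $K$ with the canonical bundle of $I$, so $\langle c_1(I),C_j\rangle=[D]\cdot C_j$. Now \eqref{eq_adjunction} is the adjunction formula \cite[Section 2.6 and Appendix E]{MS}, with $p_j$ the sum of the genus and the $\delta$-invariants of the singular points.
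\end{proof}

The class $[E]$ of a connected component $E$ of $D$ is always taken with multiplicities. We call $E$ \emph{reduced} if all its multiplicities are $1$.

Choose an almost complex structure on $X\setminus D$ compatible with $\omega$, and let $K_\omega$ be its canonical bundle. The section $B^{2,0}$ of $K_\omega$ has no zeros on $U\setminus D$. Indeed, $B$ and $\omega$ span $P$, whereas the real $(1,1)$-forms have signature $(1,3)$. Let $\nu\subset U$ be a closed regular neighborhood of $D$, with $\nu=X$ if $\J$ is complex. The first Chern class of $K_\omega$ relative to $B^{2,0}$ is an element
$$
\kappa\in H^2(X\setminus\Int\nu,\partial\nu;\Z)=H^2(X,\nu;\Z).
$$

\begin{definition}
We denote by $c(\J)$ the image of $\kappa$ in $H^2(X;\Z)$. If $c(\J)=0$, then $\kappa$ is the coboundary of a unique class $\mu_\nu\in H^1(\nu;\Z)$. Its restriction $\mu(\J)\in H^1(D;\Z)$ is the \emph{Maslov class} of $\J$.
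\end{definition}

These classes do not depend on the choices, and they can be computed with any compact neighborhood of $D$ in $U$ with smooth boundary. Concretely, extend $B^{2,0}|_{\nu\setminus D}$ to a transverse section of $K_\omega$, with zero set $Z$. Then $c(\J)$ is dual to $Z$ and, with a suitable sign convention, $\mu(\J)$ is the linking number $\lk(\,\cdot\,,Z)$. The structure induced by a holomorphic Poisson structure has generators $f+dz_1\w dz_2$ everywhere. In that case $U=X$, so $c(\J)=0$ and $\mu(\J)=0$.

\begin{lemma}\label{lem_nearby}
Let $\J$ and $\nu$ be as above. Every $\J'$ sufficiently close to $\J$ has the following properties:
\begin{enumerate}
\item $D(\J')\subset\Int\nu$ and $\nu\subset U(\J')$;
\item if $\J$ is not complex, then $[D(\J')]=[D(\J)]$ in $H_2(\nu;\Z)$;
\item $c(\J')=c(\J)$, and if this class vanishes, then $\mu(\J')=\mu_\nu|_{D(\J')}$.
\end{enumerate}
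\end{lemma}

\begin{proof}
The conditions in (1) are open. On the compact set $X\setminus\Int\nu$ the data $s',\omega',B'$ of $\J'$ are close to those of $\J$. Hence the Chern class of $K^*$ relative to $s$ and the class $\kappa\in H^2(X,\nu;\Z)$ are unchanged.
\end{proof}

\begin{lemma}\label{lem_square}
If $\J$ is stable and $D$ is connected, then $c(\J)^2+[D]^2=2\chi(X)+3\sigma(X)$.
\end{lemma}

\begin{proof}
Choose a maximal positive subbundle $\Lambda^+\subset\w^2T^*X$ which contains $P$ on $\nu$ and contains $\omega$ on $X\setminus D$. Let $\alpha$ be a nowhere vanishing section of $\Lambda^+|_\nu$ orthogonal to $P$, and let $\psi$ be a cut-off function supported in $\Int\nu$ and equal to $1$ near $D$. The section $\psi\alpha+(1-\psi)\omega$ vanishes nowhere. Its orthogonal complement $L\subset\Lambda^+$ satisfies $e(L)^2=p_1(\Lambda^+)=2\chi+3\sigma$.

The component of $B$ orthogonal to $\omega$ is a nowhere vanishing section of $L$ on $\nu\setminus D$. Near $D$ we have $L=P$, and this section winds once around $D$ because $\rho_0$ does. Outside $\nu$ the bundle $L$ underlies $K_\omega$. Thus $e(L)=\pm c(\J)\pm[D]$. Finally $c(\J)\cdot[D]=0$, since $c(\J)$ comes from $H^2(X,\nu;\Z)$.
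\end{proof}

Generalized almost complex structures of even type inducing a given orientation are the sections of a bundle whose fiber is a component of $O(4,4)/U(2,2)$. This fiber is homotopy equivalent to $S^2\times S^2$. Two such structures therefore have a \emph{primary difference} in $H^2(X;\Z^2)$.

\begin{lemma}\label{lem_homotopy}
The structures whose primary difference with a given one vanishes lie in finitely many homotopy classes.
\end{lemma}

\begin{proof}
The remaining obstructions to a homotopy lie in $H^3(X;\Z^2)=0$ and in the finite group $H^4(X;(\Z/2)^2)$.
\end{proof}

\section{Rim surgeries for generalized complex $4$-manifolds}\label{sec_surgery}
Let $\J$ be stable. In \eqref{eq_bailey} we can take $w=f$ and a second holomorphic coordinate $z$ with $dz_1\w dz_2=dw\w dz$, so that $\omega=\im(w^{-1}dw\w dz)$.

Fix a tubular neighborhood of $D$. Along an embedded curve $\gamma(t)$ in $D$ choose a complex trivialization of the normal bundle, with fiber coordinate $re^{i\theta}$. The normal circles of radius $\varepsilon$ over $\gamma$ form a surface $R$. On $R$ we have $w=\varepsilon e^{i\theta}(a(t)+O(\varepsilon))$ with $a(t)\neq0$, and $z=z(\gamma(t))+O(\varepsilon)$, where the errors are measured in $C^1$. Therefore
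\begin{equation}\label{eq_rim}
\omega|_R=\big(\re dz(\dot\gamma)+O(\varepsilon)\big)\,d\theta\w dt.
\end{equation}
In particular $\re dz|_D$ does not depend on the chart, and the forms $dz|_D$ define a nowhere vanishing holomorphic $1$-form $\Omega$ on $D$. Each component of $D$ is thus a flat torus.

\begin{theorem}\label{thm_rim}
Let $\J$ be stable with $c(\J)=0$, and let $\gamma\subset D$ be a simple closed geodesic with $\int_\gamma\re\Omega\neq0$. There is a sign $\epsilon$ such that for every $g\geq1$ the manifold $X$ has a stable structure $\J'$ with the following properties:
\begin{enumerate}
\item $\J'=\J$ outside a neighborhood $V\cong S^1\times D^3$ of $\gamma$;
\item a diffeomorphism identifies $\J$ near $D$ with $\J'$ near $D(\J')$;
\item $c(\J')=0$, and under this identification
$$
\mu(\J')(\beta)=\mu(\J)(\beta)+2g\epsilon\,\beta\cdot\gamma\qquad\text{for all }\beta\in H_1(D;\Z).
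$$
\end{enumerate}
\end{theorem}

Since $H^2(V,\partial V;\Z)=0$, property (1) implies that $[D]$ is unchanged and that the primary difference of $\J$ and $\J'$ vanishes. The smooth operation in the proof is that of \cite{FS1}, and the symplectic form is that of knot surgery with a fibered knot \cite{FS2}.

\begin{proof}
Let $\nu\subset U$ be a tubular neighborhood of $D$. Let $V\subset\Int\nu$ be a smaller normal disk bundle over an annulus around $\gamma$. We write $V=S^1\times D^3$, so that $D\cap V$ is the product of $S^1$ and an arc. For small $\varepsilon$ the rim torus $R$ over $\gamma$ is symplectic by \eqref{eq_rim}. It has the form $S^1\times O$, where $O\subset D^3$ is an unknotted circle around the arc.

By the symplectic neighborhood theorem, $R$ has a thin neighborhood $N=T^2\times\Delta$ in $V\setminus D$ on which $\omega$ is the sum of area forms of $T^2$ and of the disk $\Delta$. We choose this identification isotopic to the one given by the coordinates $(t,\theta)$ and the zero framing of $O$.

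Take a fibered knot of genus $g$ in $S^3$, with exterior $Y$ and fiber $\Sigma$. Give $\Sigma$ an area form which agrees on a collar with that of $\Delta$. By Moser's theorem we may assume that the monodromy preserves this form and is the identity on the collar. Then $N'=S^1\times Y$ is a $\Sigma$-bundle over $T^2$, and the sum of the area forms of the base and of the fiber is a symplectic form on $N'$. It agrees with $\omega|_N$ near the boundary. Put
$$
X'=(X\setminus\Int N)\cup N'.
$$
We obtain a symplectic form $\omega'$ on $X'\setminus D$. Extend $B$ from the complement of $N$ to a real $2$-form $B'$ over $N'$. Then $\exp(B'+i\omega')$, twisted by $-dB'$, extends $\J$ to a stable structure $\J'$ on $X'$ with locus $D$.

In the factor $D^3$ we have replaced a neighborhood of $O$ by $Y$, gluing the meridian of the knot to the longitude of $O$. The exterior of $O$ in $S^3$ is a solid torus in which this longitude bounds a disk. Hence the result is again a $3$-ball, and there is a diffeomorphism $X'\to X$ which is the identity outside $V$ and, up to isotopy, a product with the identity of $S^1$ in $V$. Transporting $\J'$ to $X$ gives (1) and (2).

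Let $Z\subset X\setminus\nu$ be the zero set of a transverse extension of $B^{2,0}|_{\nu\setminus D}$. Restrict this section to the complement of $N$ and extend it over $N'$, with additional zero set $Z'$. On the boundary of a fiber the section extends without zeros over $\Delta$. A vector field which is constant along $\partial\Delta$ has relative Euler number $\chi(\Sigma)-1=-2g$ on $\Sigma$. Thus $Z'\cdot\Sigma=2g$. The group $H_2(N';\Z)$ is generated by a torus $T^2\times\{\ast\}\subset\partial N'$, so $Z'$ is homologous in $X'\setminus D$ to $2g$ times a rim torus $R'$ over a curve parallel to $\gamma$.

We can take $R'$ so that the solid torus of normal disks which it bounds is disjoint from $N$. Hence $R'$ is null-homologous, and $\lk(\beta,R')=\epsilon\,\beta\cdot\gamma$ with a sign $\epsilon$ independent of $g$. The surface $Z$ is still null-homologous, so $c(\J')=0$. Finally, represent $\beta$ by a curve meeting $V$ in arcs which lie in slices $\{t\}\times D^3$. The diffeomorphism $X'\to X$ takes it to a curve homologous to $\beta$ in $\nu$, so $\lk(\beta,Z)$ is unchanged. This proves (3).
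\end{proof}

The second construction creates new components of the locus. Its local model is of the kind used for logarithmic transformations in \cite{CG1,GH}; see also \cite{TY} for other ways of adding components. We insert two tori at once, and no regluing is needed.

\begin{theorem}\label{thm_pair}
Let $\J$ be stable, and let $T\subset X\setminus D$ be a symplectic torus of self-intersection zero, oriented by $\omega$. There is a stable structure $\J'$ on $X$, equal to $\J$ outside an arbitrarily small neighborhood $N$ of $T$, with the following properties:
\begin{enumerate}
\item $D(\J')=D\sqcup T_+\sqcup T_-$, where $[T_\pm]=\pm[T]$;
\item the primary difference of $\J$ and $\J'$ is dual to $[T]\otimes v$, where $v\in\Z^2$ is a universal constant;
\item $X\setminus D(\J')$ contains disjoint symplectic tori in the classes $[T]$ and $-[T]$.
\end{enumerate}
\end{theorem}

\begin{proof}
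Write $N=T^2\times\Delta$ and $\omega=a\,dx\w dy+\tau$, where $x,y\in\R/\Z$, $a>0$, and $\tau$ is an area form on the disk $\Delta\subset\C$. Take two interior points $p_\pm\in\Delta$, and let $(r,\theta)$ denote polar coordinates around either of them. On $\Delta\setminus\{p_\pm\}$ choose:
\begin{itemize}
\item a closed $1$-form $\eta$ which vanishes near $\partial\Delta$ and equals $\pm d\theta$ near $p_\pm$;
\item a function $h$ which vanishes near $\partial\Delta$ and equals $\pm a^{-1}\log r$ near $p_\pm$;
\item an area form $\tau'$ which equals $\tau$ near $\partial\Delta$ and $d\log r\w d\theta$ near $p_\pm$.
\end{itemize}
The form $\eta$ exists because its two prescribed periods add up to zero. Put
$$
\omega'=a\,(dx+\eta)\w(dy+dh)+\tau'.
$$
This form is closed, it equals $\omega$ near $\partial N$, and its square $2a\,dx\w dy\w\tau'$ is positive. Near $T_\pm=T^2\times\{p_\pm\}$ we have
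$$
\omega'=a\,dx\w dy\pm(a\,d\theta\w dy-d\log r\w dx)
=a\,dx\w dy+\im\Big(\frac{dw}{w}\w\Omega\Big),
$$
where $w=re^{\pm i\theta}$ and $\Omega=a\,dy\mp i\,dx$.

Choose a real $2$-form $B'$ on $N\setminus(T_+\cup T_-)$ which equals $B$ near $\partial N$ and equals the closed form $\re(w^{-1}dw\w\Omega)$ near $T_\pm$. There
$$
w\exp(B'+i\omega')=w+dw\w\Omega+ia\,w\,dx\w dy.
$$
The right hand side is smooth and satisfies (a) and (b) along $w=0$ as well. We obtain a stable structure $\J'$, twisted by $-dB'$ on $N$. The section $s$ is given by $w$, so $T_+$ and $T_-$ have opposite orientations. This proves (1).

The primary difference comes from $H^2(N,\partial N;\Z^2)$, which consists of the duals of the classes $[T]\otimes v$. The data of the construction vary in a connected family: they are two positive areas, the points $p_\pm$, and forms chosen from convex sets. Hence $v$ is constant, which proves (2).

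For (3), take a torus $T^2\times\{\ast\}$ near $\partial N$ and the torus $\{r=\varepsilon,\ \theta=-2\pi x\}$ near $T_+$. On the latter $\omega'$ restricts to $a(1-2\pi)\,dx\w dy$, so its symplectic orientation gives the class $-[T]$.
\end{proof}

\section{Numbers of deformation classes}
In each of the two cases below we define an integer valued function of $\J$ which is invariant under diffeomorphisms, and we prove that it is locally constant at every structure, stable or not. It is then an invariant of deformation equivalence.

\subsection{Connected sums of projective planes and $S^2\times S^2$}\label{subsec_definite}
We call $\J$ \emph{admissible} if $c(\J)=0$ and one of the following holds:
\begin{itemize}
\item the intersection form of $X$ is positive definite;
\item $H_2(X;\Z)$ has a basis $e_1,e_2$ with $e_1^2=e_2^2=0$ and $e_1\cdot e_2=1$ such that $c_1(K^*)$ is dual to $2e_1+2e_2$.
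\end{itemize}
By Lemma~\ref{lem_nearby}, admissibility is preserved by deformation equivalence.

\begin{lemma}\label{lem_types}
Let $\J$ be admissible and not complex. Every connected component $E$ of $D$ satisfies at least one of the following conditions:
\begin{enumerate}[(i)]
\item $[D]\cdot C=0$ for every irreducible curve $C\subset E$;
\item $H_1(E;\Z)=0$;
\item $E$ is reduced and $[E]^2>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A null-homologous irreducible curve meets no other curve, so it is a component of type (i). We disregard such curves.

Suppose first that all curves in $E$ have positive square, as they do in the definite case. Then $[E]^2>0$, and we may assume that some $m_j\geq2$. By \eqref{eq_adjunction}, $C_j$ is an embedded sphere and $\sum_{k\neq j}m_kC_j\cdot C_k\leq1$. Thus either $E=C_j$, or $C_j$ meets exactly one curve $C_k$, in a single point. In the latter case \eqref{eq_adjunction} for $C_k$ shows that $C_k$ is an embedded sphere meeting no further curve. In both cases $E$ is of type (ii).

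It remains to treat $[D]=2e_1+2e_2$. For a class $A=ae_1+be_2$ write $A=(a,b)$ and
$$
p(A)=1+\tfrac12(A\cdot A-[D]\cdot A)=(a-1)(b-1).
$$
Let $C_j=(a,b)$ be irreducible, so that $p(C_j)=p_j\geq0$. If $ab\geq0$, then $2(a+b)=[D]\cdot C_j\geq m_jC_j^2\geq0$, and hence $a,b\geq0$. If $ab<0$, then $C_j$ is $(1,-n)$ or $(-n,1)$ with $n\geq1$. By positivity of intersections there is at most one curve of each of these two kinds.

Suppose that both $C_1=(1,-n)$ and $C_2=(-n',1)$ occur. They pair non-positively with $[D]$, and $[D]^2=8$, so there are further curves. Each of them is a non-zero class $(a,b)$ with $a,b\geq0$, $b\geq na$ and $a\geq n'b$. This forces $n=n'=1$ and $a=b$. Then $C_1\cup C_2$ is a component of type (i). All other curves have positive square, and the first case applies to them.

Otherwise we may assume by symmetry that $a\geq0$ for all curves. Those with $a=0$ are disjoint embedded spheres in the class $(0,1)$. Let $E=C_1\cup\dots\cup C_l$ have $H_1(E;\Z)\neq0$, and let $A=(a,b)$ be the sum of these curves without multiplicities. Then
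$$
p(A)=\sum_j p_j+\sum_{j<k}C_j\cdot C_k-(l-1)\geq1,
$$
since otherwise $E$ would be a tree of embedded spheres. We have $0\leq a\leq2$, and $a\neq0$ because $E$ is not a sphere. Hence $a=2$ and $b\geq2$. The class $[D]-A=(0,2-b)$ is a sum of curves in the class $(0,1)$ with non-negative coefficients, so this sum is empty. Thus $E$ is reduced and $[E]^2=8$.
\end{proof}

Let $\J$ be admissible. If it is not complex, let $D^+$ be the union of the components $E$ of $D$ with $[E]^2>0$, and define the integer $d(\J)\geq0$ by
$$
\mu(\J)\big(H_1(D^+;\Z)\big)=d(\J)\,\Z.
$$
If $\J$ is complex, put $d(\J)=0$.

\begin{proposition}\label{prop_d}
The function $d$ is locally constant on the space of admissible structures.
\end{proposition}

\begin{proof}
If $\J$ is complex, then $\nu=X$ and $\mu_\nu=0$, so $d$ vanishes near $\J$ by Lemma~\ref{lem_nearby}. Otherwise $\nu$ is a disjoint union of regular neighborhoods $\nu_E$ of the components $E$ of $D$. Let $\J'$ be close to $\J$, with locus $D'$. Its Maslov class is the restriction of $\mu_\nu$. We compare the contributions of each $\nu_E$ to $d(\J)$ and $d(\J')$.

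If $E$ is of type (i), then $[D]=[D']$ pairs trivially with $H_2(\nu_E;\Z)$. Every component $E'\subset\nu_E$ of $D'$ has $[E']^2=[E']\cdot[D']=0$, and so does $E$. Thus $\nu_E$ contributes to neither number. The same is true if $E$ is of type (ii), because then $\mu_\nu$ vanishes on $\nu_E$.

Let $E$ be of type (iii). It suffices to find a component $E'\subset\nu_E$ of $D'$ of positive square such that $H_1(E';\Z)\to H_1(\nu_E;\Z)$ is onto. We take $\nu_E$ to be the union of small Milnor balls around the singular points of $E$ and a thin tube around the rest. Outside the balls $s$ is transverse to zero, because $E$ is reduced. There $D'$ is a small perturbation of $E$.

On the boundary of each ball, $D'$ therefore cuts out the link of the singular point, and any two components of this link have positive linking number. Two disjoint connected pieces of $D'$ in the ball would have boundaries with linking number zero. Hence all boundary circles belong to the same connected piece. These pieces and the part of $D'$ in the tube form one component $E'$. It has degree one over each irreducible curve of $E$, so $[E']=[E]$. A loop in $E$ consists of arcs in the tube and passages through the balls, and both can be followed in $E'$. This gives the required surjectivity.
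\end{proof}

\begin{theorem}\label{thm_definite}
Let $X$ be $S^2\times S^2$ or the connected sum $(2n-1)\C P^2$ with $n\geq1$. Then $X$ carries infinitely many stable generalized complex structures with connected type changing locus which are mutually homotopic and pairwise not deformation equivalent. None of them is deformation equivalent to a complex or a symplectic structure.
\end{theorem}

\begin{proof}
On $\C P^2$ and on $\C P^1\times\C P^1$ we start with the structure $\J$ induced by a holomorphic Poisson structure vanishing transversely along a smooth anticanonical curve. It is admissible and $\mu(\J)=0$. Theorem~\ref{thm_rim} gives admissible structures with connected locus and $d=2g$ for every $g\geq1$.

For $n\geq2$ we start with the stable structure $\J$ of \cite[Example 5.3]{CG2}. It is obtained from the elliptic surface $E(n)$ by a logarithmic transformation of multiplicity $0$, which creates a single torus of self-intersection zero as the locus, followed by blowing down $10n-1$ spheres, each meeting this torus once. Thus $D$ is connected and $[D]^2=10n-1=2\chi(X)+3\sigma(X)$. Lemma~\ref{lem_square} gives $c(\J)^2=0$. The intersection form is definite, so $c(\J)=0$ and $\J$ is admissible.

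Choose a basis $\gamma_1,\gamma_2$ of $H_1(D;\Z)$ on both elements of which $\re\Omega$ has non-zero period. Apply Theorem~\ref{thm_rim} to $\gamma_1$ with genus $g_1$, and then to $\gamma_2$ with genus $g_2$. In a suitable basis of $H^1(D;\Z)$ the Maslov class changes from $(u_1,u_2)$ to $(u_1+2g_1,u_2+2g_2)$. For any odd $q>0$ we can choose $g_1,g_2$ so that both entries are positive multiples of $q$. Then $d$ is a positive multiple of $q$.

In every case $d$ takes infinitely many positive values on structures whose primary difference with $\J$ vanishes. By Lemma~\ref{lem_homotopy}, infinitely many of these values occur in one homotopy class, and Proposition~\ref{prop_d} distinguishes the corresponding structures. An admissible structure which is complex or symplectic has $d=0$.
\end{proof}

\subsection{Symplectic manifolds containing tori}\label{subsec_tori}
We now consider structures with $c_1(K)=0$, a condition preserved by deformation equivalence. For $A\in H_2(X;\Z)$ let $\dv(A)$ be its divisibility, with $\dv(0)=0$. If $\J$ is not complex, put
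$$
m(\J)=\sum_E\dv([E]),
$$
where $E$ runs over the connected components of $D$. If $\J$ is complex, put $m(\J)=0$.

\begin{proposition}\label{prop_m}
The function $m$ is locally constant on the space of structures with $c_1(K)=0$.
\end{proposition}

\begin{proof}
Suppose that $\J$ is complex. Since $b_1(X)=0$, the surface $(X,I)$ has a K\"ahler form \cite[Chapter IV]{BHPV}. For $\J'$ close to $\J$ the almost complex structure $I'$ is defined on all of $X$ and is tamed by this form. If $\J'$ is not complex, its locus is a null-homologous $I'$-holomorphic curve with positive multiplicities, so it is empty. Thus $m(\J')=0$.

Suppose that $\J$ is not complex. Let $E=\bigcup C_j$ be a component of $D$, with regular neighborhood $\nu_E$. The classes of the $C_j$ form a basis of $H_2(\nu_E;\Q)$, and $[E]\cdot C_j=[D]\cdot C_j=0$ for all $j$. As in Zariski's lemma, this gives
$$
\Big(\sum_jx_jm_j[C_j]\Big)^2=-\sum_{j<k}m_jm_k\,(C_j\cdot C_k)\,(x_j-x_k)^2.
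$$
Since $E$ is connected, the only classes of square zero in $H_2(\nu_E;\Q)$ are the multiples of $[E]$.

Let $E_1,\dots,E_l$ be the components of the locus $D'$ of a nearby structure which lie in $\nu_E$. They satisfy $[E_i]^2=[E_i]\cdot[D']=0$. Hence $[E_i]=q_i[E]$ in $H_2(\nu_E;\Q)$, and $\sum q_i=1$ by Lemma~\ref{lem_nearby}.

We claim that $q_i\geq0$. Take a small $I$-holomorphic disk which meets $D$ only at a smooth point of $C_1$, transversely. Such disks exist and depend continuously on the almost complex structure \cite[Section 3.1]{S}. We may assume that $\nu_E$ was chosen disjoint from the boundary of the disk. A nearby $I'$-holomorphic disk then has intersection number $q_im_1$ with $[E_i]$, and this number is non-negative by positivity of intersections. This proves the claim. It follows that $\sum_i\dv([E_i])=\sum_iq_i\dv([E])=\dv([E])$.
\end{proof}

\begin{theorem}\label{thm_tori}
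Let $X$ be a closed simply connected symplectic $4$-manifold containing a symplectic torus $T$ of self-intersection zero. Then $X$ carries infinitely many stable generalized complex structures which are mutually homotopic and pairwise not deformation equivalent. None of them is deformation equivalent to a complex or a symplectic structure.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm_pair} to the symplectic structure and to $T$, and call the result $\J_0$. The complement of its locus contains disjoint symplectic tori in the classes $[T]$ and $-[T]$. Take $k$ parallel symplectic copies of each, and apply Theorem~\ref{thm_pair} to all $2k$ of them. The resulting structure $\J_k$ has vanishing primary difference with $\J_0$, because the contributions $\pm[T]\otimes v$ cancel.

The locus of $\J_k$ consists of $2k+1$ tori in the class $[T]$ and $2k+1$ tori in the class $-[T]$. Hence $c_1(K)=0$ and
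$$
m(\J_k)=(4k+2)\dv([T]).
$$
The class $[T]$ is non-zero, since $T$ has positive symplectic area. The theorem now follows from Proposition~\ref{prop_m} and Lemma~\ref{lem_homotopy}.
\end{proof}

\begin{corollary}\label{cor_surfaces}
Let $X$ be a simply connected compact complex surface which is not of general type and is not diffeomorphic to $\C P^2\#l\,\ol{\C P^2}$ with $1\leq l\leq8$. Then some homotopy class of generalized almost complex structures on $X$ contains infinitely many generalized complex structures which are pairwise not deformation equivalent.
\end{corollary}

\begin{proof}
By the classification of surfaces \cite{BHPV}, $X$ is diffeomorphic to $\C P^2$, to $S^2\times S^2$, or to a K\"ahler elliptic surface, not necessarily minimal. Theorem~\ref{thm_definite} covers the first two cases. In the last case Theorem~\ref{thm_tori} applies to a smooth fiber.
\end{proof}

\begin{remark}
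On the eight excluded manifolds Theorem~\ref{thm_rim} still gives structures with connected locus whose Maslov classes have divisibility $2g$. These cannot be deformed into each other through stable structures. We have not proved an analogue of Lemma~\ref{lem_types} for these manifolds, and we leave open whether the structures can be connected through non-reduced loci.
\end{remark}

\begin{thebibliography}{BHPV}
\bibitem[B]{B} M.~Bailey, {\it Local classification of generalized complex structures}, J. Differential Geom. \textbf{95} (2013), 1--37.
\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, {\it Compact Complex Surfaces}, second edition, Springer, 2004.
\bibitem[CG1]{CG1} G.~R.~Cavalcanti and M.~Gualtieri, {\it A surgery for generalized complex structures on $4$-manifolds}, J. Differential Geom. \textbf{76} (2007), 35--43.
\bibitem[CG2]{CG2} G.~R.~Cavalcanti and M.~Gualtieri, {\it Blow-up of generalized complex $4$-manifolds}, J. Topol. \textbf{2} (2009), 840--864.
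\bibitem[CG3]{CG3} G.~R.~Cavalcanti and M.~Gualtieri, {\it Stable generalized complex structures}, Proc. London Math. Soc. \textbf{116} (2018), 1075--1111.
\bibitem[CW]{CW} G.~R.~Cavalcanti and B.~Wensink, {\it Symplectizing stable generalized complex four-manifolds}, arXiv:2611.29572.
\bibitem[FS1]{FS1} R.~Fintushel and R.~J.~Stern, {\it Surfaces in $4$-manifolds}, Math. Res. Lett. \textbf{4} (1997), 907--914.
\bibitem[FS2]{FS2} R.~Fintushel and R.~J.~Stern, {\it Knots, links, and $4$-manifolds}, Invent. Math. \textbf{134} (1998), 363--400.
\bibitem[FM]{FM} R.~Friedman and J.~W.~Morgan, {\it Smooth Four-Manifolds and Complex Surfaces}, Springer, 1994.
\bibitem[Go]{Go} R.~Goto, {\it Unobstructed deformations of generalized complex structures induced by $C^\infty$ logarithmic symplectic structures and logarithmic Poisson structures}, in: Geometry and Topology of Manifolds, Springer Proc. Math. Stat. \textbf{154}, 2016.
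\bibitem[GH]{GH} R.~Goto and K.~Hayano, {\it $C^\infty$-logarithmic transformations and generalized complex structures}, arXiv:1305.4001.
\bibitem[Gu]{Gu} M.~Gualtieri, {\it Generalized complex geometry}, Ann. of Math. \textbf{174} (2011), 75--123.
\bibitem[H]{H} N.~Hitchin, {\it Generalized Calabi--Yau manifolds}, Q. J. Math. \textbf{54} (2003), 281--308.
\bibitem[MS]{MS} D.~McDuff and D.~Salamon, {\it $J$-holomorphic Curves and Symplectic Topology}, second edition, American Mathematical Society, 2012.
\bibitem[S]{S} J.-C.~Sikorav, {\it Some properties of holomorphic curves in almost complex manifolds}, in: Holomorphic Curves in Symplectic Geometry, Progr. Math. \textbf{117}, Birkh\"auser, 1994, 165--189.
\bibitem[Ta]{Ta} C.~H.~Taubes, {\it $SW\Rightarrow Gr$: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. \textbf{9} (1996), 845--918.
\bibitem[TY]{TY} R.~Torres and J.~Yazinski, {\it On the number of type change loci of a generalized complex structure}, arXiv:1306.2617.
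\bibitem[Y]{Y} S.-T.~Yau, {\it Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. U.S.A. \textbf{74} (1977), 1798--1799.
\end{thebibliography}
\end{document}
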